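\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{observ}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newcommand{\act}{\mathcal{A}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\any}{\mathord{?}}
\newcommand{\sm}[1]{\langle #1\rangle}
\newcommand{\gt}[1]{\xrightarrow{#1}}

\title{A Single-Exponential Witness Bound for DPDA Inequivalence
with Few Counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A shortest word distinguishing two deterministic pushdown automata can be
exponentially long, while the best published upper bound is nonelementary.
We prove a single-exponential bound whenever the two languages can be told
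apart by counting the words of some length that have prescribed letters at up
to exponentially many positions. This holds, in particular, if there are at
most doubly exponentially many shortest distinguishing words. If there are at
most exponentially many, inequivalence is detected in polynomial space. The
results also apply to unambiguous and weighted context-free grammars, whose
equivalence problem is not known to be decidable. We do not obtain an
exponential bound for all pairs of automata.
\end{abstract}

\section{Introduction}

Ginsburg and Greibach~\cite{GG} asked whether language equivalence of
deterministic pushdown automata (dpda) is decidable. S\'enizergues~\cite{Sen}
proved that it is, and Stirling~\cite{Stir} gave a primitive recursive
algorithm. Jan\v{c}ar~\cite{Jan} recast both results in terms of first-order
grammars. He bounded the length of a shortest distinguishing word by a tower
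of exponentials of elementary height. The problem is only known to be
PTIME-hard, and we know of no family in which shortest distinguishing words
grow more than exponentially. For recursion schemes of order four, in
contrast, there is no computable bound~\cite{XS}.

There is one classical situation in which much less work is needed.
If $L_1\subseteq L_2$, then $L_1=L_2$ iff the two languages have equally many
words of each length. Semenov~\cite{Sem} (see also~\cite{SS}) used this to
decide equivalence of unambiguous grammars under the promise of inclusion.
For grammars with $N$ nonterminals, B\'ezout's theorem shows that a difference
in the counts appears by length $2^{O(N)}$; this is used by Balaji, Clemente,
Nosan, Shirmohammadi and Worrell~\cite{BCNSW}. The argument is fragile, since
one word in $L_1\smallsetminus L_2$ can cancel one word in
$L_2\smallsetminus L_1$.

We show that the exponential bound survives unless the cancellation is on a
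very large scale. Let $L_1\neq L_2$ be generated by unambiguous grammars in
Chomsky normal form with $N$ nonterminals in total. (For two dpda, $N$ is
polynomial in their size.) Let $\lambda$ be the length of a shortest
distinguishing word. Our results are the following.

\begin{enumerate}
\item
Suppose that for some length $n$ and some choice of letters at $k$ positions,
$L_1$ and $L_2$ contain different numbers of length-$n$ words with these
letters. Then $\lambda\leq (k+1)^2N2^N$ (Theorem~\ref{th:main}).
\item
Suppose that $L_1,L_2$ differ at length $n$, and that one of
$L_1\smallsetminus L_2$, $L_2\smallsetminus L_1$ has at most $s$ words of that
length. Then the bound holds with $k=\lceil\log_2(s+1)\rceil$
(Theorem~\ref{th:few}). Semenov's situation is the case $s=0$.
\item
The hypothesis in Point 1 is decidable in PSPACE when $k$ is given in unary,
and in NEXPTIME when $k$ is given in binary (Theorem~\ref{th:compl}).
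\end{enumerate}

The main point is that the bound is polynomial in $k$. Treating the $k$
positions by a product with a finite automaton would give $\Theta(Nk^2)$
unknowns, and hence a B\'ezout bound exponential in $k^2$. Because our bound
is polynomial, it remains single-exponential when $s$ is doubly exponential.

We stress what is not proved. We do not improve the worst-case complexity of
dpda equivalence. Nor do we decide equivalence of unambiguous grammars, or
multiplicity equivalence of context-free grammars (see~\cite{FJKW}). What we
show is that instances with very long shortest witnesses must be special: at
every length where the languages differ, both differences are huge, and they
have exactly the same statistics on every set of up to about
$\sqrt{\lambda/(N2^N)}$ positions.

\emph{Remark.}
Two ingredients are borrowed. One is the above use of B\'ezout's theorem. The
other is isolating a word by logarithmically many positions and recording the
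gaps between them in commuting variables. Arvind, Joglekar, Mukhopadhyay and
Raja~\cite{AJMR} used this to test sparse noncommutative polynomials. What we
add is the bound on the gaps for solutions of recursive equations, obtained
from Propositions~\ref{prop:tensor} and~\ref{prop:denom}.

We finish this section with a sketch of the proof. The $k$ positions cut a
word into $k+1$ gaps, and we count the letters of gap $i$ by a variable $t_i$.
Let $z(t)$ be the tuple of ordinary generating functions of the nonterminals.
The generating function for an interval containing a marked position satisfies
a \emph{linear} system over those for shorter intervals. So the function we
need is a rational function of $z(t_0),\dots,z(t_k)$. Its numerator has degree
at most $kN$ in each of these tuples. As the tuples depend on different
variables, no cancellation between them can delay the first nonzero term.
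Thus B\'ezout's theorem is needed for just one tuple at a time.

Appendix 1 translates dpda and first-order grammars into our setting, and
Appendix 2 gives the algorithms.

\section{Basic definitions and simple facts}

We fix a finite alphabet $\act$. The empty word is denoted $\varepsilon$, and
logarithms are to base $2$.

\subsubsection*{Series and weighted grammars}

A \emph{series} is a mapping $S:\act^*\rightarrow\Q$. Series are added
pointwise and multiplied by $(SS')(w)=\sum_{w=uv}S(u)S'(v)$. We identify a
language, or a single word, with its characteristic function. For $S\neq0$,
the \emph{order} $\ord(S)$ is the least $|w|$ with $S(w)\neq 0$.

\begin{defn}
A \emph{weighted grammar of dimension} $N\geq1$ is a system of equations
\begin{equation}\label{eq:grammar}
Z_i=\sum_{a\in\act}b_{a,i}\,a+\sum_{1\leq j,l\leq N}\beta_{ijl}\,Z_jZ_l
\qquad(1\leq i\leq N)
\end{equation}
with rational coefficients. By induction on the length of words, it has a
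unique solution with $Z_i(\varepsilon)=0$ for all $i$. A series \emph{has
dimension at most} $N$ if it is a linear combination of the components of
such a solution.
\end{defn}

We write $b_a$ for the vector $(b_{a,1},\dots,b_{a,N})$, and $B$ for the
bilinear map given by $B(y,y')_i=\sum_{j,l}\beta_{ijl}\,y_jy'_l$.

A context-free grammar in Chomsky normal form is a weighted grammar with
coefficients $0$ and $1$; here $Z_i(w)$ is the number of derivation trees of
$w$ from the $i$-th nonterminal. Taking a disjoint union, we get the following.

\begin{observ}\label{obs:diff}
Let $L_1\neq L_2$ be generated by unambiguous grammars in Chomsky normal form
with $N$ nonterminals in total. Then $S=L_1-L_2$ has dimension at most $N$,
and $\ord(S)$ is the length of a shortest word distinguishing $L_1$ and $L_2$.
\end{observ}

\subsubsection*{Patterns}

A \emph{pattern} is a word over $\act\cup\{\any\}$. It is written uniquely as
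\[
\pi=\any^{\ell_0}\,c_1\,\any^{\ell_1}\,c_2\cdots c_k\,\any^{\ell_k}
\qquad(c_i\in\act,\ \ell_i\geq0).
\]
We say that $\pi$ has $k$ \em{marks}\em, the \emph{skeleton} $c_1\cdots c_k$,
and the \emph{gaps} $\ell_0,\dots,\ell_k$. A word \emph{matches} $\pi$ if it
arises from $\pi$ by replacing each $\any$ with some letter. We put
\[
S\sm{\pi}=\sum_{w\text{ matches }\pi}S(w),
\]
and we say that $\pi$ \emph{detects} $S$ if $S\sm{\pi}\neq0$. The next facts
are immediate.

\begin{observ}\label{obs:pattern}
(1.) If $\pi$ detects $S$, then $S\neq0$ and $\ord(S)\leq|\pi|$.\\
(2.) $(SS')\sm{\pi}=\sum_{\pi=\pi'\pi''}S\sm{\pi'}\,S'\sm{\pi''}$.
\end{observ}

Every nonzero series is detected by a pattern in which all positions are
marked. The following one-sided variant of the isolation lemma
of~\cite{AJMR} gives patterns with few marks.

\begin{prop}\label{prop:isolate}
Suppose that $S$ is not identically zero on $\act^n$. If $S$ is negative on at
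most $s$ words of length $n$, or positive on at most $s$ such words, then $S$
is detected by a pattern with at most $\lceil\log(s+1)\rceil$ marks.
\end{prop}

\begin{proof}
By symmetry, we assume that at most $s$ words of length $n$ are negative. If
there is none, then $\any^n$ detects $S$.

Otherwise we start with $\pi=\any^n$. While at least two negative words match
$\pi$, we choose a position where they do not all agree. We mark it with a
least frequent letter among those that these words have there. The number of
matching negative words is at least halved, and it stays positive. After at
most $\lfloor\log s\rfloor$ steps, exactly one negative word $w$ matches.

If now $S\sm{\pi}\neq0$, we are done. If not, some positive word $w'$ matches
$\pi$. We choose a position where $w$ and $w'$ differ and mark it with the
letter of $w'$. The new pattern is matched by $w'$ and by no negative word, so
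it detects $S$. It has at most
$\lfloor\log s\rfloor+1=\lceil\log(s+1)\rceil$ marks.
\end{proof}

\subsubsection*{Orders of polynomials in the generating functions}

Given a weighted grammar~(\ref{eq:grammar}), we put
$z_i(t)=\sum_w Z_i(w)\,t^{|w|}$ and $z=(z_1,\dots,z_N)$. Then $z(0)=0$ and
\[
z=t\sum_{a\in\act}b_a+B(z,z).
\]
For $D\geq1$, let $V_D\subseteq\Q[[t]]$ be the finite-dimensional vector
space of all $g(z(t))$, where $g$ is a polynomial of total degree at most $D$.
The order of a nonzero element of $\Q[[t]]$ is the least exponent occurring in
it. The next fact is standard (cf.~\cite{BCNSW}).

\begin{prop}\label{prop:bezout}
Each nonzero element of $V_D$ has order at most $D2^N$.
\end{prop}

\begin{proof}
Let $g(z(t))$ have order $m$, where $1\leq m<\infty$. In the variables
$t,y_1,\dots,y_N$ we consider the polynomials
\[
h_i=y_i-t\sum_a b_{a,i}-B(y,y)_i\qquad(1\leq i\leq N).
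\]
Their Jacobian matrix with respect to $y$ is the identity at the origin. By
the formal implicit function theorem, the substitution $y\mapsto z(t)$ induces
an isomorphism of $\mathbb{C}[[t,y]]/(h_1,\dots,h_N)$ onto $\mathbb{C}[[t]]$.
Hence $\mathbb{C}[[t,y]]/(h_1,\dots,h_N,g)$ has dimension $m$ over
$\mathbb{C}$. In other words, the origin is an isolated common zero, of
multiplicity $m$, of these $N+1$ polynomials in $N+1$ variables.

B\'ezout's inequality says that the multiplicity of an isolated zero is at
most the product of the degrees, even if the zero set has other components of
positive dimension~\cite[Section 12.3]{Ful}. Thus $m\leq D2^N$.
\end{proof}

\subsubsection*{Power series in separate variables}

The \emph{initial form} of a nonzero $\Phi\in\Q[[t_0,\dots,t_k]]$ is its
nonzero homogeneous part of least total degree. It does not change when $\Phi$
is multiplied by a power series with constant term $1$.

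\begin{prop}\label{prop:tensor}
Let $V\subseteq\Q[[t]]$ be a finite-dimensional vector space whose nonzero
elements have order at most $M$. Let $\Phi\neq0$ be a linear combination of
products $v_0(t_0)\cdots v_k(t_k)$ with $v_0,\dots,v_k\in V$. Then each
monomial $t_0^{\ell_0}\cdots t_k^{\ell_k}$ in the initial form of $\Phi$
satisfies $\ell_i\leq M$ for all $i$.
\end{prop}

\begin{proof}
By Gaussian elimination, $V$ has a basis $e_1,\dots,e_r$ with
$e_j=t^{m_j}+\text{(higher terms)}$ and $m_1<\dots<m_r\leq M$. We write
\[
\Phi=\sum_{j=(j_0,\dots,j_k)}\alpha_j\,e_{j_0}(t_0)\cdots e_{j_k}(t_k).
\]
The product indexed by $j$ has the initial form
$t_0^{m_{j_0}}\cdots t_k^{m_{j_k}}$. These monomials are pairwise different, so
they cannot cancel. The initial form of $\Phi$ is therefore the sum of the
terms $\alpha_j\,t_0^{m_{j_0}}\cdots t_k^{m_{j_k}}$ of least total degree among
those with $\alpha_j\neq0$.
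\end{proof}

We note that the bound does not depend on the number of products in $\Phi$.

\section{Marked generating functions and their common denominator}

In this section we fix a weighted grammar~(\ref{eq:grammar}) and a skeleton
$c_1\cdots c_k$, where $k\geq1$.

\begin{defn}
For a series $S$ and $0\leq p\leq q\leq k$ we put
\[
S^{[p,q]}=\sum_{\ell_p,\dots,\ell_q\geq0}
S\sm{\any^{\ell_p}c_{p+1}\any^{\ell_{p+1}}\cdots c_q\any^{\ell_q}}\;
t_p^{\ell_p}\cdots t_q^{\ell_q}.
\]
By $z^{[p,q]}$ we denote the vector $(Z_1^{[p,q]},\dots,Z_N^{[p,q]})$.
\end{defn}

In particular, $z^{[p,p]}=z(t_p)$. A factorization of a pattern into two parts
is uniquely described by choosing a gap and splitting its length into two
nonnegative summands. So Point 2 of Observation~\ref{obs:pattern} yields
\begin{equation}\label{eq:product}
(SS')^{[p,q]}=\sum_{r=p}^{q}S^{[p,r]}\,(S')^{[r,q]}.
\end{equation}

For vectors $y,y'$, let $K(y,y')$ be the $N\times N$ matrix of the linear map
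\[
v\mapsto v-B(y,v)-B(v,y').
\]
Its entries have degree at most $1$ in $y,y'$, and $K(0,0)$ is the identity.
We apply~(\ref{eq:product}) to~(\ref{eq:grammar}) and move the summands with
$r=p$ and $r=q$ to the left-hand side. This gives the following.

\begin{observ}\label{obs:linear}
For $0\leq p<q\leq k$ we have
\[
K\big(z(t_p),z(t_q)\big)\,z^{[p,q]}=
\begin{cases}
b_{c_q}&\text{if }q=p+1,\\[1mm]
\sum_{p<r<q}B\big(z^{[p,r]},z^{[r,q]}\big)&\text{if }q>p+1.
\end{cases}
\]
\end{observ}

Solving these systems one by one and multiplying the denominators would
produce degrees exponential in $k$. We avoid this by noting that each interval
contributes its determinant only once.

We take $k+1$ disjoint \emph{blocks} $y^0,\dots,y^k$, each consisting of $N$
variables. For $0\leq p<q\leq k$ we define the polynomials
\[
\delta_{pq}=\det K(y^p,y^q),\qquad
\Delta_{pq}=\prod_{p\leq p'<q'\leq q}\delta_{p'q'}\,.
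\]
They all have constant term $1$. For a polynomial $P$ in the blocks, or a
vector of such polynomials, $\widehat P$ denotes the result of substituting
$z(t_i)$ for $y^i$, for all $i$.

\begin{prop}\label{prop:denom}
For $0\leq p<q\leq k$ there is a vector $P_{pq}$ of polynomials in the blocks
$y^p,\dots,y^q$, of degree at most $(q-p)N$ in each of these blocks, such that
\[
\widehat{\Delta}_{pq}\cdot z^{[p,q]}=\widehat P_{pq}\,.
\]
\end{prop}

\begin{proof}
We call a polynomial a \emph{$(p,q)$-product} if it has the form
$\prod_{p\leq p'<q'\leq q}g_{p'q'}$, where each $g_{p'q'}$ is a polynomial of
total degree at most $N$ in the two blocks $y^{p'},y^{q'}$. Each index from
$\{p,\dots,q\}$ occurs in exactly $q-p$ of the pairs $(p',q')$. So a
$(p,q)$-product has degree at most $(q-p)N$ in each block. By induction on
$q-p$, we construct $P_{pq}$ so that its entries are linear combinations of
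$(p,q)$-products.

We use the identity $\adj K(y^p,y^q)\cdot K(y^p,y^q)=\delta_{pq}I$, where the
entries of the adjugate matrix have degree at most $N-1$. For $q=p+1$, by
Observation~\ref{obs:linear} we can take
\[
P_{pq}=\adj K(y^p,y^q)\cdot b_{c_q}\,.
\]

Now let $q>p+1$. For $p<r<q$, let $\Gamma_r$ be the product of all
$\delta_{p'q'}$ with $p\leq p'<r<q'\leq q$ and $(p',q')\neq(p,q)$. Each pair
with $p\leq p'<q'\leq q$ satisfies exactly one of the conditions $q'\leq r$,
$\;r\leq p'$, $\;p'<r<q'$. Hence
\[
\Delta_{pq}=\delta_{pq}\,\Gamma_r\,\Delta_{pr}\,\Delta_{rq}\,.
\]
We put
\[
P_{pq}=\adj K(y^p,y^q)\cdot\sum_{p<r<q}\Gamma_r\,B(P_{pr},P_{rq}).
\]
By the induction hypothesis and the bilinearity of $B$, the $r$-th summand
becomes
$(\widehat\Delta_{pq}/\widehat\delta_{pq})\,B(z^{[p,r]},z^{[r,q]})$
after the substitution. Observation~\ref{obs:linear} then gives
$\widehat P_{pq}=\widehat\Delta_{pq}\,z^{[p,q]}$.

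It remains to check the form of the entries. In the part of $P_{pq}$ coming
from $r$, the adjugate supplies the factor for the pair $(p,q)$, and
$\Gamma_r$ supplies the factors for the other pairs with $p'<r<q'$. The
vectors $P_{pr}$ and $P_{rq}$ supply those for $q'\leq r$ and for $r\leq p'$,
respectively. So the entries are linear combinations of $(p,q)$-products.
\end{proof}

\section{Bounds on the length of distinguishing words}

\begin{theorem}\label{th:main}
Let $S$ be a series of dimension at most $N$ that is detected by a pattern
with $k$ marks. Then $S$ is detected by a pattern with the same skeleton and
of length at most $(k+1)^2N2^N$. In particular,
\[
\ord(S)\leq(k+1)^2N2^N.
\]
\end{theorem}

\begin{proof}
If $k=0$, then $\sum_\ell S\sm{\any^\ell}\,t^\ell$ is a nonzero element of
$V_1$, and we use Proposition~\ref{prop:bezout}.

Let $k\geq1$. With respect to the skeleton of the given pattern we have
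$S^{[0,k]}\neq0$. Hence also
\[
\Phi=\widehat\Delta_{0k}\cdot S^{[0,k]}\neq0 .
\]
The series $S$ is a linear combination of $Z_1,\dots,Z_N$. By
Proposition~\ref{prop:denom}, $\Phi$ is therefore a linear combination of
products $v_0(t_0)\cdots v_k(t_k)$ with $v_i\in V_{kN}$. We take a monomial
$t_0^{\ell_0}\cdots t_k^{\ell_k}$ of the initial form of $\Phi$. By
Propositions~\ref{prop:bezout} and~\ref{prop:tensor}, we have
$\ell_i\leq kN2^N$ for all $i$.

As $\widehat\Delta_{0k}$ has constant term $1$, this monomial also occurs in
$S^{[0,k]}$. So the pattern with the gaps $\ell_0,\dots,\ell_k$ detects $S$.
Its length is at most $k+(k+1)kN2^N\leq(k+1)^2N2^N$.
\end{proof}

The exponential factor is necessary already for $k=0$: the equations $Z_1=a$
and $Z_{i+1}=Z_iZ_i$ give $\ord(Z_N)=2^{N-1}$.

\subsubsection*{Few counterexamples}

Let $L_1\neq L_2$ and $N$ be as in Observation~\ref{obs:diff}. We put
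$\lambda=\ord(L_1-L_2)$ and
\[
s_n=\min\big\{\,|(L_1\smallsetminus L_2)\cap\act^n|,\;
|(L_2\smallsetminus L_1)\cap\act^n|\,\big\}.
\]

\begin{theorem}\label{th:few}
For every length $n$ at which $L_1$ and $L_2$ differ, we have
\[
\lambda\leq\big(\lceil\log(s_n+1)\rceil+1\big)^2N2^N,
\qquad\text{and hence}\qquad
s_n+1>2^{\sqrt{\lambda/(N2^N)}-2}.
\]
\end{theorem}

\begin{proof}
We apply Proposition~\ref{prop:isolate} and Theorem~\ref{th:main} to
$L_1-L_2$. The second inequality follows from the first, since
$\lceil x\rceil<x+1$.
\end{proof}

In particular, Semenov's promise of inclusion can be weakened to inclusion
with many exceptions.

\begin{cor}\label{cor:almost}
Let $0\leq\gamma<\frac12$. If $L_1\smallsetminus L_2$ has at most
$2^{n^\gamma}$ words of length $n$, for all $n\geq1$, then
$\lambda\leq(9N2^N)^{1/(1-2\gamma)}$.
\end{cor}

\begin{proof}
We use Theorem~\ref{th:few} with $n=\lambda$. We have
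$\lceil\log(s_\lambda+1)\rceil+1\leq\lambda^\gamma+2\leq3\lambda^\gamma$, and
thus $\lambda\leq9\lambda^{2\gamma}N2^N$.
\end{proof}

The next corollary assumes nothing about the relation between the two
languages. A language is \emph{sparse} if its number of words of length $n$ is
bounded by a polynomial in $n$. Sparse context-free languages are bounded, so
decidability in this case is classical~\cite{GS,Hop}; we add the length bound.

\begin{cor}
If $L_1$ is sparse, then $\lambda\leq2^{O(N)}\log^2(2|\act|)$.
\end{cor}

\begin{proof}
We remove the useless nonterminals from the grammar of $L_1$. It then has
$R\leq N^3+N|\act|$ rules. Suppose that $X\Rightarrow^*uXv$ and
$X\Rightarrow^*u'Xv'$ for terminal words with $|u|=|u'|$ and $u\neq u'$.
Composing $m$ such derivations in all possible ways, within a fixed context,
gives $2^m$ different words of $L_1$ of length $O(m)$. This contradicts
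sparseness. So $u$ is determined by $X$ and $|u|$; symmetrically, $v$ is
determined by $X$ and $|v|$.

In a derivation tree with the root $X$ we choose an occurrence of $X$ with no
further $X$ below it. We record the rule used there and the two lengths
$|u|,|v|$ of the words derived to its left and right. We then proceed in the
same way with the (at most two) subtrees below this occurrence. They do not
contain $X$, so the recursion has depth at most $N$ and produces fewer than
$2^N$ records. Listed in preorder, the records determine the derived word.
Thus $L_1$ has at most $(R(n+1)^2)^{2^N}$ words of length $n$. By
Theorem~\ref{th:few},
\[
\lambda\leq\big(2^N\log(R(\lambda+1)^2)+2\big)^2N2^N,
\]
which implies the claim.
\end{proof}

\subsubsection*{Many counterexamples with a product structure}

Marks alone cannot settle the general problem. For $\act=\{a,b\}$, the series
$(a-b)^{2^m}$ is the difference of two languages accepted by dpda of size
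polynomial in $m$: the words of length $2^m$ with an even and with an odd
number of $b$'s. Any pattern detecting it has $2^m$ marks. Such examples can be
covered at the price of increasing the dimension.

Given matrices $\mu(a)\in\Q^{d\times d}$ for $a\in\act$, we extend $\mu$ to
words multiplicatively, and to series with finite support linearly.

\begin{observ}\label{obs:filter}
If $S$ has dimension at most $N$, then each series
$w\mapsto S(w)\,\mu(w)_{pq}$, and each linear combination of these series, has
dimension at most $Nd^2$.
\end{observ}

Indeed, the series $Z_{ipq}:w\mapsto Z_i(w)\mu(w)_{pq}$ satisfy
\[
Z_{ipq}=\sum_a b_{a,i}\,\mu(a)_{pq}\,a+\sum_{j,l,r}\beta_{ijl}\,Z_{jpr}Z_{lrq}.
\]
In particular, before applying Theorem~\ref{th:main} we may restrict $S$ to
the language of a deterministic finite automaton with $d$ states, replacing
$N$ with $Nd^2$. We can also handle products without knowing a suitable
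automaton.

\begin{prop}
Let $S\neq0$ have dimension at most $N$ and order $\lambda$. Suppose that the
restriction of $S$ to $\act^\lambda$ is a product $F_1\cdots F_m$, where each
$F_j$ is supported on words of a single positive length and is detected by a
pattern with at most $k$ marks. Then $\lambda\leq2^{N(k+1)^2}$, independently
of $m$.
\end{prop}

\begin{proof}
Let $F_j$ be detected by a pattern with $k'\leq k$ marks. With respect to its
skeleton, (\ref{eq:product}) says that the map sending a series $F$ to the
upper triangular matrix $(F^{[p,q]})_{0\leq p\leq q\leq k'}$ is a homomorphism
of algebras. It does not map $F_j$ to zero. We specialize the $t_i$ to
suitable rationals and pad the matrices with zeros. This shows that the
noncommutative polynomial $F_j$ does not vanish identically on rational
$d\times d$ matrices, where $d=k+1$.

Amitsur's theorem~\cite{Ami} says that if finitely many noncommutative
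polynomials do not vanish identically on $\Q^{d\times d}$, then neither does
their product. So there are $\mu,p,q$ with $\mu(F_1\cdots F_m)_{pq}\neq0$. The
power series $\sum_w S(w)\,\mu(w)_{pq}\,t^{|w|}$ then has order exactly
$\lambda$. By Observation~\ref{obs:filter} and Proposition~\ref{prop:bezout}
with $D=1$, we get $\lambda\leq2^{Nd^2}$.
\end{proof}

\subsection*{Conclusions}

The counting method tolerates doubly exponentially many counterexamples to
inclusion while still giving a single-exponential witness. This limits what a
lower bound for dpda equivalence can look like.

Consider a polynomial-time reduction of a problem $\Pi$ to dpda inequivalence.
If the positive instances always yield at most $2^{\mathrm{poly}}$ shortest
distinguishing words, then $\Pi$ is in PSPACE, by
Corollary~\ref{cor:promise} below. If they yield at most
$2^{2^{\mathrm{poly}}}$ such words, then $\Pi$ is in NEXPTIME. In particular, a
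nonelementary lower bound cannot come from a reduction in which the encoding
of an accepting computation is the only shortest witness.

Whether all inequivalent dpda have single-exponential witnesses is left open.

\noindent
\textbf{Appendix 1.}

\section{Dpda and first-order grammars presented via weighted grammars}

For a dpda, the standard triple construction, followed by the transformation
to Chomsky normal form, yields an unambiguous grammar of polynomial size. (The
empty word is checked separately.) So Observation~\ref{obs:diff} applies. Here
we give a direct translation for the framework of~\cite{Jan}.

A \emph{deterministic first-order grammar} has finitely many ranked
nonterminals. For each nonterminal $X$ and each letter $a$ it has at most one
rule $Xx_1\dots x_m\gt{a}E_{X,a}$, where $m$ is the arity of $X$ and $E_{X,a}$
is a finite term with variables among $x_1,\dots,x_m$. Rules are applied at
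the root of a term. A word $w$ is a \emph{trace} of $E$ if $E\gt{w}E'$ for
some $E'$.

\begin{prop}
Let $T,U$ be regular ground terms, given by finite graphs, over a
deterministic first-order grammar. An unambiguous grammar in Chomsky normal
form with nonterminals generating the nonempty traces of $T$ and of $U$ can be
constructed in polynomial time.
\end{prop}

\begin{proof}
For a term $E$, let $[E,0]$ be the set of its nonempty traces. For $j\geq1$,
let $[E,j]=\{w\mid E\gt{w}x_j\}$. We abbreviate $[Xx_1\dots x_m,j]$ to
$[X,j]$. We have $[x_i,i]=\{\varepsilon\}$, and $[x_i,j]=\emptyset$ for
$j\neq i$. For $E=XE_1\dots E_m$ and $j\geq1$, the following equalities of
series hold, where $a$ ranges over the letters for which $X$ has a rule:
\begin{align*}
[X,j]&=\sum_a a\,[E_{X,a},j], &
[X,0]&=\sum_a\big(a+a\,[E_{X,a},0]\big),\\
[E,j]&=\sum_{i=1}^m[X,i]\,[E_i,j], &
[E,0]&=[X,0]+\sum_{i=1}^m[X,i]\,[E_i,0].
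\end{align*}
The first line splits a run after its first step. The second line splits it at
the moment when $Xx_1\dots x_m$ reaches a variable; a trace that does not
continue past such a moment is counted in $[X,0]$. Runs are unique by
determinism, so no word is counted twice.

As unknowns we take the series $[X,j]$ and $[E,j]$. Here $j$ is at most the
maximal arity, and $E$ ranges over the non-variable nodes of $T$, $U$ and the
right-hand sides of the rules. We add an unknown $Z_a=a$ for each letter and
use it in the products of the first line. We then substitute the values
$[x_i,j]$. The only summands not of the form required in~(\ref{eq:grammar})
are single unknowns $[X,i]$ in the second line, and we replace them with their
right-hand sides.

The resulting coefficients are natural numbers, and all components of the
solution take only the values $0$ and $1$. After removing the unknowns equal
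to zero, we thus have an unambiguous grammar in Chomsky normal form.
\end{proof}

\noindent
\textbf{Appendix 2.}

\section{A complexity bound}

\begin{theorem}\label{th:compl}
Consider the following problem. We are given a weighted grammar with integer
coefficients, an integer linear combination $S$ of its components, and a
number $k$. We ask whether $S$ is detected by a pattern with at most $k$
marks. This problem is in NEXPTIME for $k$ in binary, and in PSPACE for $k$ in
unary.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:main}, it suffices to consider patterns $\pi$ of length
$n\leq(k+1)^2N2^N$. We can compute $Z_i\sm{\pi'}$ for all nonempty factors
$\pi'$ of $\pi$ by dynamic programming. Indeed,
$Z_i\sm{a}=b_{a,i}$ and $Z_i\sm{\any}=\sum_a b_{a,i}$, and for $|\pi'|\geq2$
we have
\[
Z_i\sm{\pi'}=\sum_{j,l}\ \sum_{\pi'=\rho\rho',\ \rho,\rho'\neq\varepsilon}
\beta_{ijl}\,Z_j\sm{\rho}\,Z_l\sm{\rho'}.
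\]
This is an arithmetic circuit for $S\sm{\pi}$ whose size is polynomial in $n$
and the input size. Its formal degree is at most $2n$ when the coefficients
are regarded as inputs. There are fewer than $4^n$ shapes of derivation trees,
each with $2n-1$ nonterminal nodes. So the bit length of all values is
polynomial in $n$ and the input size as well. For $k$ in binary, we guess
$\pi$ and evaluate the circuit in exponential time.

For $k$ in unary, a pattern can be stored in polynomial space by writing its
gaps in binary. If $S\sm{\pi}\neq0$, then it is nonzero modulo some prime with
polynomially many bits. We enumerate all these patterns and primes.

By~\cite{MRK}, a circuit of size $\sigma$ and formal degree $D$ over a
commutative ring can be evaluated in $O(\log\sigma\cdot\log(\sigma D))$
parallel steps, using polynomially many processors. Our evaluation modulo a
prime can therefore be performed in space polylogarithmic in
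$\sigma D$ and polynomial in the bit length of the prime~\cite{Bor}. This is
polynomial in the input size. The circuit need not be stored, since each of
its gates can be recomputed from the grammar and the description of $\pi$.
\end{proof}

\begin{cor}\label{cor:promise}
Fix a polynomial $p$, and consider pairs of dpda, or of unambiguous grammars,
of total size $m$. There is a polynomial-space algorithm that rejects every
equivalent pair and accepts every inequivalent pair with at most $2^{p(m)}$
shortest distinguishing words. There is a nondeterministic exponential-time
algorithm that does the same with $2^{2^{p(m)}}$ in place of $2^{p(m)}$.
\end{cor}

\begin{proof}
By Proposition~\ref{prop:isolate}, it suffices to apply
Theorem~\ref{th:compl} to the difference of the two languages, with
$k=p(m)+1$ and $k=2^{p(m)}+1$, respectively.
\end{proof}

\end{document}
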